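# Multi-Session Amplify and Forward for Two Colocated Users: A Short Proof of the Equivalent Fading Gain

Claude

*Autonomous unpublished manuscript*

**Abstract**

A transmitter without channel state information sends a layered message over a block fading channel to two colocated users. The users cooperate in sessions, each time removing the layers that both have decoded and amplifying and forwarding (AF) the remainder. Steiner, Sanderovich and Shamai found the equivalent fading gain of this strategy for infinitely many sessions, by passing to a continuum of sessions and solving a nonlinear differential equation. We give a short proof that needs neither step. For any finite power schedule, the two quantities that determine the result are exactly Riemann sums of monotone functions, and one telescoping estimate handles both. The proof covers every layering, and every sequence of schedules whose largest session power tends to zero. We also correct a misprinted exponent, show that no schedule exceeds the limit at either user, and bound the loss due to finitely many sessions.

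## I. Introduction

Receivers located close to each other can counter slow fading by sharing their observations. When the transmitter does not know the fading, such cooperation combines naturally with the broadcast approach [1], [2], which originates in Cover's broadcast channel [3]. The message is sent in superposed layers, and the number of decoded layers grows with the fading gain. A cooperation strategy is then summarized by the *equivalent fading gain* that it presents to the destination.

In [4] and [5], Katz and Shamai study relaying protocols for colocated users over quasi-static fading. In [6], two receivers decode a common message through several rounds of conversation, and in [7] achievable rates are derived for broadcast channels with conferencing decoders. In [8], multi-round AF is analyzed without channel decoding. It is observed there that, for a fixed downlink bandwidth, splitting the relaying power among repetitions of the same observation leaves the combined signal to noise ratio unchanged.

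With layering, additional sessions do help, because no further power is spent on a layer once both users have decoded it. This strategy is due to Steiner, Sanderovich and Shamai [9]. Their central result, [9, Proposition 5.2], is a closed form for its equivalent fading gain with infinitely many sessions. The result is restated in the survey [10], and we know of no derivation other than that of [9, Appendix B]. In this paper we give a simpler one. The compress and forward and the decode and forward strategies of [9] are separate matters and are not treated.

Section II explains the simplification, and Section III fixes the model. Section IV describes the strategy and states the results. Section V gives a numerical example, Section VI compares our statement with the printed one, and Section VII concludes. The entire proof of the main result is in Appendix A. Appendix B proves the supplementary bounds.

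## II. Main Contributions

The derivation in [9] starts from the maximal ratio combining formula, which gives the weaker user's gain in terms of an accumulated amplification $X$. It then proceeds as follows:

1) It computes the increment of this gain in one session.
2) It passes formally to a limiting power density, for a schedule with equal increments.
3) It couples this density to $X$ through an integral equation.
4) It converts the integral equation into a Riccati equation and solves it.
5) It recovers the density and integrates it, once for each user.

Our observation is that the solution of that Riccati equation, [9, (B.18)], is simply the combining formula solved for $X$. It therefore holds exactly, after every session of every finite schedule. Using it *before* any limit is taken displays the total power and the stronger user's accumulated amplification as Riemann sums of the two integrals in the final answer. No limiting density has to be found, or shown to exist, and no special schedule is needed. The usual telescoping bound for monotone integrands then gives convergence, which [9] treats only formally.

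The strategy, the closed form and the combining formula belong to [9]. We reprove the combining formula so that no step relies on that paper. The contribution here is the shorter argument, together with the bounds for finitely many sessions that follow from it.

## III. Channel Model

We use the model of [9] and write one symbol of each block. User $i$ receives

$$y_i=h_ix_s+n_i,\qquad i=1,2, \tag{1}$$

where $E|x_s|^2\le P_s$. The coefficients $h_1,h_2$ are constant over the block and are known to both users, but not to the source. User 1 is the destination. In session $k=1,\dots,K$, user $i$ sends $x_i^{(k)}$, and the other user $j$ receives

$$y_{j,i}^{(k)}=x_i^{(k)}+w_i^{(k)},\qquad \sum_{k=1}^K E|x_i^{(k)}|^2\le P_r . \tag{2}$$

All noises are $\mathcal{CN}(0,1)$, independent of each other and of $x_s$. Logarithms are natural.

Put $s_i=|h_i|^2$ and

$$a=\max(s_1,s_2),\qquad b=\min(s_1,s_2).$$

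We call the corresponding users *strong* and *weak*, with user 1 strong in case of a tie. The results hold for each realization with $a>0$, and so hold almost surely under Rayleigh fading.

The signal $x_s$ is a superposition of independent Gaussian layers, indexed by fading gain. The residual interference $I(s)$ is the power of the layers with index greater than $s$. We use only that

$$I:[0,\infty)\to[0,P_s]\ \text{ is nonincreasing}, \tag{3}$$

so continuous and finite layering are both included.

A user has *equivalent fading gain* $s$ if its observations reduce, without loss of information, to $\sqrt{s}\,x_s+n$, where $n\sim\mathcal{CN}(0,1)$ is independent of $x_s$. As in [2] and [9], such a user decodes the layers with index up to $s$, and decoded layers are treated as known exactly.

## IV. Amplify Forward Cooperation

### A. Sessions with Separate Preprocessing

A *schedule* is a list of positive powers $\delta_1,\dots,\delta_K$ with sum $P_r$. It may depend on $(s_1,s_2)$ and, as in [9], it is the same in both directions. Write $\delta=\max_k\delta_k$.

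Let $s_a^{(k)}$ and $s_b^{(k)}$ be the equivalent gains of the strong and the weak user after session $k$, with $s_a^{(0)}=a$ and $s_b^{(0)}=b$. At that point both users know the sum $x_{s,D}^{(k)}$ of the layers up to the smaller of these gains. The remaining layers have power

$$I_k=I\big(\min\{s_a^{(k)},s_b^{(k)}\}\big).$$

In session $k$, user $i$ removes the common layers and scales the rest to power $\delta_k$:

$$x_i^{(k)}=\sqrt{\beta_i^{(k)}}\,\big(y_i-h_ix_{s,D}^{(k-1)}\big),\qquad \beta_i^{(k)}=\frac{\delta_k}{1+s_iI_{k-1}} . \tag{4}$$

Each user then combines everything it has received and resumes decoding.

### B. Infinitely Many Sessions

For $b\le s<a+b$, define

$$G(s)=\int_b^s\big[1+aI(\sigma)\big]\,\frac{a\,d\sigma}{(a+b-\sigma)^2}, \tag{5}$$

$$Z(s)=\int_b^s\frac{1+aI(\sigma)}{1+bI(\sigma)}\,\frac{a\,d\sigma}{(a+b-\sigma)^2}. \tag{6}$$

The next statement is [9, Proposition 5.2], with a misprinted exponent corrected in (6) (see Section VI).

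*Proposition 4.1:* Consider multi-session AF with separate preprocessing, with cooperation power $P_r>0$. The equation

$$G(s_b^*)=P_r \tag{7}$$

has a unique solution $s_b^*\in[b,a+b)$. Let

$$s_a^*=a+b\,\frac{Z(s_b^*)}{1+Z(s_b^*)}. \tag{8}$$

Along every sequence of schedules with $\delta\to0$, for instance $\delta_k=P_r/K$ with $K\to\infty$, we have $s_a^{(K)}\to s_a^*$ and $s_b^{(K)}\to s_b^*$. Hence the limiting equivalent fading gain of the destination is

$$s_{ms}=\begin{cases}s_a^* & s_1\ge s_2\\ s_b^* & s_1<s_2 .\end{cases} \tag{9}$$

*Proof:* Given in Appendix A.

### C. Upper and Lower Bounds for Finitely Many Sessions

Write $s_a^*(P)$ and $s_b^*(P)$ for the values given by (7) and (8) when $P_r$ is replaced by $P\ge0$. The following supplement is not needed for Proposition 4.1.

*Proposition 4.2:* For any schedule, let $P_-=\max\{0,\;P_r-\delta\log(1+aP_s)\}$. Then

$$s_a^*(P_-)\le s_a^{(K)}\le s_a^*(P_r),\qquad s_b^*(P_-)\le s_b^{(K)}\le s_b^*(P_r). \tag{10}$$

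*Proof:* Given in Appendix B.

Thus $s_{ms}$ is also the supremum of the destination's gain over all schedules. Moreover, using only $K$ sessions of equal power costs at most a fraction $\log(1+aP_s)/K$ of the cooperation power.

## V. Numerical Example

Take $a=2$, $b=1$ and $P_r=10$. Let the source send a layer of power 2 at index 2 and a layer of power 1 at index $11/4$. Then $I=3$ on $[0,2)$ and $I=1$ on $[2,11/4)$.

The weight $2/(3-\sigma)^2$ has integral 1 over each of $[1,2]$ and $[2,7/3]$. Hence $G(7/3)=7+3=10$ and $Z(7/3)=7/4+3/2=13/4$, which give

$$s_b^*=7/3,\qquad s_a^*=47/17\approx2.765 .$$

By (11) and (12) below, the two-session schedule $(7,3)$ attains both values exactly. A single session gives the strong user only $19/7\approx2.714$, which is not enough for the second layer.

## VI. Discussion

Four remarks relate Proposition 4.1 to the text of [9].

1) *The exponent.* In [9, (32)] and [9, (B.22)], the factor $s_1+s_2-\sigma$ is printed without the square that it has in (6). This is a misprint, since substituting [9, (B.19)] into [9, (B.21)] produces the square. The unsquared form cannot hold. Take $a=b=1$ and $P_r=G(3/2)$, so that $s_b^*=3/2$ and, by symmetry, $s_a^*=3/2$. Formula (6) gives $Z(3/2)=1$, in agreement with (8). The unsquared form gives $Z(3/2)=\log2$ and $s_a^*\approx1.41$.

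2) *The ordering.* Formulas [9, (30)–(32)] are derived for $s_1\ge s_2$ and are read with the users exchanged otherwise. The notation $a,b$ makes this explicit.

3) *The schedule.* The schedule of [9] advances $s_b^{(k)}$ in equal steps $\Delta\le a/K$. It is covered by Proposition 4.1. Indeed, (16) gives $s_b^{(K)}\le s_b^*$, and then (13) gives $\delta\le(1+aP_s)\,a\Delta/(a+b-s_b^*)^2\to0$.

4) *The session index.* In (4), as in [9, (B.1), (B.2)], the interference is evaluated at the level reached before the session, as causality requires. Read literally, [9, (B.5), (B.7)] use the level reached after it. That reading turns (14) into right-endpoint sums. The error in (15) changes sign and obeys the same bound in absolute value, so the limit is unchanged.

## VII. Conclusion

We have obtained the equivalent fading gain of multi-session AF from the combining formula and one estimate for monotone Riemann sums. The same sums show that the limit is the best gain available to either user under a common schedule, and they quantify the approach to it. Different schedules in the two directions, and the optimal choice of $I(s)$, are not addressed here.

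## Appendix A
### Multi-Session AF Equivalent Fading

*Combining.* User $j$ knows the layers that user $i$ removed in (4) and can add them back. After $k$ sessions it therefore holds $y_j$ and

$$\sqrt{\beta_i^{(l)}}\,y_i+w_i^{(l)},\qquad l=1,\dots,k .$$

Project this $k$-vector on the direction $\big(\sqrt{\beta_i^{(l)}}\big)_{l\le k}$. The result is $\sqrt B\,y_i+w$, where $B=\sum_{l\le k}\beta_i^{(l)}$ and $w\sim\mathcal{CN}(0,1)$, and the orthogonal components are independent noise. This observation carries $x_s$ with gain $s_iB/(1+B)$, in noise independent of $n_j$. Maximal ratio combining with $y_j$, which is the same projection once more, adds $s_j$ to the gain. Hence, with

$$X_k=\sum_{l=1}^k\frac{\delta_l}{1+aI_{l-1}},\qquad Z_k=\sum_{l=1}^k\frac{\delta_l}{1+bI_{l-1}}, \tag{11}$$

we have

$$s_b^{(k)}=a+b-\frac{a}{1+X_k},\qquad s_a^{(k)}=a+b-\frac{b}{1+Z_k}. \tag{12}$$

Since $a\ge b$, we get $X_k\le Z_k$ and $s_b^{(k)}\le s_a^{(k)}$. Writing $t_k=s_b^{(k)}$, we thus have $I_k=I(t_k)$ and $b=t_0<t_1<\dots<t_K<a+b$.

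*Two Riemann sums.* Let $d\mu=a\,d\sigma/(a+b-\sigma)^2$. By (12), $a/(a+b-t_k)=1+X_k$, so

$$m_k:=\int_{t_{k-1}}^{t_k}d\mu=X_k-X_{k-1}=\frac{\delta_k}{1+aI(t_{k-1})}\le\delta . \tag{13}$$

Consequently,

$$P_r=\sum_{k=1}^K\big[1+aI(t_{k-1})\big]\,m_k,\qquad Z_K=\sum_{k=1}^K\frac{1+aI(t_{k-1})}{1+bI(t_{k-1})}\,m_k . \tag{14}$$

Let $f$ be either $1+aI$ or $(1+aI)/(1+bI)$. By (3) and $a\ge b$, the function $f$ is nonincreasing with values in $[1,1+aP_s]$. Therefore

$$0\le\sum_{k=1}^Kf(t_{k-1})\,m_k-\int_b^{t_K}f\,d\mu\le\sum_{k=1}^K\big[f(t_{k-1})-f(t_k)\big]m_k\le aP_s\delta , \tag{15}$$

where the last step uses $m_k\le\delta$ and telescopes. For the two choices of $f$, this reads

$$0\le P_r-G(t_K)\le aP_s\delta,\qquad 0\le Z_K-Z(t_K)\le aP_s\delta . \tag{16}$$

*The limit.* The function $G$ is continuous and strictly increasing, with $G(b)=0$ and $G(s)\ge a/(a+b-s)-1$. It therefore maps $[b,a+b)$ onto $[0,\infty)$ with a continuous inverse, and (7) has a unique solution. As $\delta\to0$, the first part of (16) gives $t_K\to s_b^*$. Since $Z$ is continuous, the second part gives $Z_K\to Z(s_b^*)$, and then (12) gives $s_a^{(K)}\to s_a^*$. The destination is the strong user exactly when $s_1\ge s_2$, which yields (9). ∎

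## Appendix B
### Bounds for Finitely Many Sessions

Keep the notation of Appendix A, and put $P'=G(t_K)\ge0$. By (12) and (16),

$$P'\le P_r,\qquad s_b^{(K)}=s_b^*(P'),\qquad s_a^{(K)}\ge s_a^*(P').$$

Let $f_k=1+aI(t_k)$, so that $m_k=\delta_k/f_{k-1}$. The middle inequality of (15), together with $1-x\le\log(1/x)$, gives

$$P_r-P'\le\sum_{k=1}^K\delta_k\Big(1-\frac{f_k}{f_{k-1}}\Big)\le\delta\log\frac{f_0}{f_K}\le\delta\log(1+aP_s).$$

Hence $P_-\le P'\le P_r$. Both $s_a^*(P)$ and $s_b^*(P)$ increase with $P$, so this proves all of (10) except the upper bound on $s_a^{(K)}$.

For that bound, let $\sigma\in[t_{k-1},t_k]$. Then $I(t_{k-1})\ge I(\sigma)\ge I(t_K)$, and so

$$\frac{1+aI(t_{k-1})}{1+bI(t_{k-1})}-\frac{1+aI(\sigma)}{1+bI(\sigma)}\le\frac{a\,[I(t_{k-1})-I(\sigma)]}{1+bI(\sigma)}\le\frac{a\,[I(t_{k-1})-I(\sigma)]}{1+bI(t_K)} .$$

Integrating against $\mu$, summing over $k$, and using (14) and (7), we obtain

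$$Z_K-Z(t_K)\le\frac{G(s_b^*)-G(t_K)}{1+bI(t_K)}\le Z(s_b^*)-Z(t_K).$$

The last step holds because $t_K\le s_b^*$ and $I\le I(t_K)$ on $[t_K,s_b^*]$. Thus $Z_K\le Z(s_b^*)$, and (12) gives $s_a^{(K)}\le s_a^*(P_r)$. ∎
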